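\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\sq}{\subseteq}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}[subsection]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{pro}[fact]{Proposition}
\newtheorem{cor}[fact]{Corollary}
\newtheorem*{NC}{Newelski's Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[fact]{Definition}
\newtheorem{notations}[fact]{Notations}
\newtheorem{rmk}[fact]{Remark}

\title{A Short Computation of the Ellis Groups of\\ $o$-Minimal and $p$-Adic Groups}
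\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_0$ be $\Qp$ or an $o$-minimal expansion of the real field. Yao and Zhang proved that the Ellis group of an $M_0$-definable group $G$, over any $M\succ M_0$, is $B/B^{00}$, where $B$ is a definably amenable component of $G$. We give a short proof, which also allows $G$ to be defined with nonstandard parameters.

Let $\mu$ be the group of infinitesimals of $G$ over $M$. We show that the types concentrating on $\mu B$ form a semigroup containing an ideal group, and that $\epsilon b\mapsto bB^{00}$ maps this ideal group isomorphically onto $B/B^{00}$. No reduction to semisimple groups and no explicit construction of idempotents is needed. We also give a new proof of their corollary that, over a $p$-adically closed field, only definably amenable groups satisfy Newelski's conjecture.
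\end{abstract}

\section{Introduction}

Let $G$ be a group definable over a model $M$ of an NIP theory. The ultrafilters of externally definable subsets of $G(M)$ form a compact semigroup, the \emph{universal definable flow} of $G$ over $M$. Each of its minimal left ideals is a disjoint union of groups, called \emph{ideal groups}. They are all isomorphic to one group, the \emph{Ellis group} of $G$ over $M$. Newelski \cite{New} observed that the map sending a type to its coset modulo $G^{00}$ takes every ideal group onto $G/G^{00}$, and proposed the following.

\begin{NC}
The natural map from an ideal group to $G/G^{00}$ is an isomorphism.
\end{NC}

Chernikov and Simon \cite{CS} proved this for definably amenable groups. It fails for $\mathrm{SL}(2,\R)$ \cite{GPP} and for $\mathrm{SL}(2,\Qp)$ \cite{PPY}, which raises the problem of computing the Ellis group. The problem was studied for $o$-minimal groups, by means of compact--torsion-free decompositions, in \cite{Jag1,YL,Jag2}, and for reductive $p$-adic groups in \cite{BY}.

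Let $M_0$ be $\Qp$ or an $o$-minimal expansion of the field $\R$. Yao and Zhang \cite{YZ} solved the problem for all groups definable over $M_0$: the answer is $B/B^{00}$, where $B$ is a definably amenable component of $G$ (Definition \ref{def-components}). Their proof first passes to a semisimple quotient of $G$ and studies its parabolic subgroups. It then builds an ideal group of $B$ from a dfg subgroup, an fsg quotient and a cocycle. Finally it multiplies this group by a specially constructed infinitesimal type, corrects the idempotent, and verifies minimality by computation.

The purpose of this paper is to give a proof without these steps. The main change is in the choice of infinitesimals. Those of \cite{YZ} are taken over $M_0$, and in general are not normalized by $G(M)$. We use the group $\mu$ of infinitesimals over $M$, which is normalized by $G(M)$, and prove three statements.
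\begin{enumerate}
\item[(1)] The set $\Sigma$ of types concentrating on $\mu B$ contains a right ideal.
\item[(2)] Every almost periodic type is invariant under right translation by $\mu$.
\item[(3)] $\Sigma$ is a semigroup, and $\epsilon b\mapsto bB^{00}$ induces a homomorphism $\Sigma\to B/B^{00}$.
\end{enumerate}
A few lines of semigroup algebra then give the main result.

\begin{thmA}[= Theorem \ref{thm-A}]
Let $M\equiv M_0$, let $G$ be a group definable over $M$, and let $B$ be an $M$-definable definably amenable component of $G$. Then the Ellis groups of $G$ and of $B$ over $M$ are both isomorphic to $B/B^{00}$. In particular, the Ellis group of $G$ does not depend on the model.
\end{thmA}

Theorem A of \cite{YZ} is the case where $M\succ M_0$ and both $G$ and $B$ are defined over $M_0$. We also recover their second theorem, by examining one matrix coefficient of $G$.

\begin{thmB}[= Theorem \ref{thm-B}]
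A group definable over a $p$-adically closed field $M$ satisfies Newelski's conjecture over $M$ exactly when it is definably amenable.
\end{thmB}

Two substantial inputs are shared with \cite{YZ}. One is the Chernikov--Simon theorem, which is applied to $B$. The other is the description of $B$ in terms of a cocompact dfg subgroup. It comes from \cite{CP,PS} in the $o$-minimal case and from \cite{PYZ} in the $p$-adic case, and algebraic groups enter only through the proofs in those papers. No result of \cite{YZ} is used.

Several ideas are borrowed. The set $\mu B$, the coset $bB^{00}$ attached to $\epsilon b$, and the use of a type that absorbs infinitesimals all appear in \cite{YZ}, for infinitesimals over $M_0$. Conjugating an infinitesimal by a realization of a coheir goes back to \cite{BY}. Statement (1) is a definable form of the proximality of the Furstenberg boundary (see \cite{Gla}). For flag varieties over $\Qp$, Zhang \cite{Zha} derives such a statement from the results of \cite{YZ}. Our proof of (1) starts from the limit argument in \cite[Theorem 3.26]{PS}; see also \cite[Section 6]{PYZ}.

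Section 2 states the facts we use. Section 3 has five subsections. The first puts the known description of $B$ in a convenient form. The second proves (1), the third proves (2), and the fourth proves (3) and Theorem A. The last one proves Theorem B.

\section{Preliminaries}

\subsection{Notations}

Let $T=\mathrm{Th}(M_0)$. This theory has NIP and definable Skolem functions. We work in a monster model $\M$ of $T$, and $M,N$ denote small elementary submodels. ``Definable'' means definable with parameters from $\M$, and a definable set is identified with its set of $\M$-points. A type is regarded as a collection of definable sets, and $q\res A$ is the restriction of $q$ to $A$. We write $|x|$ for the absolute value, which in the $p$-adic case is the valuation written multiplicatively, and $\|x\|$ for the maximum norm of a tuple. Throughout, $G$ is a group definable over $M$.

\subsection{Definable topological dynamics}

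We identify the universal definable flow with the space $S_G$ of global types on $G$ that are finitely satisfiable in $M$. Every partial type finitely satisfiable in $M$ extends to a global type with the same property. If $D\sq G$ is definable over $N\supseteq M$ and $a\models r\res N$, then the product in $S_G$ is given by
\begin{equation}\label{eq-product}
D\in q*r\iff Da^{-1}\in q.
\end{equation}
For an $M$-definable subgroup $B$, the space $S_B$ is a subsemigroup of $S_G$.

The following facts are standard \cite{Gla,New}. Every left ideal of $S_G$ contains a minimal one. The minimal left ideals are the minimal nonempty closed $G(M)$-invariant subsets, and their elements are called \emph{almost periodic}. If $L$ is a minimal left ideal and $w\in L$, then $w*L$ is the ideal group containing $w$. In particular, if $e$ is an almost periodic idempotent, then $e*S_G*e$ is an ideal group with identity $e$.

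The smallest type-definable subgroup of bounded index, $G^{00}$, is normal, and $G/G^{00}$ does not depend on $M$. Elements with the same type over $M$ lie in the same coset of $G^{00}$. The resulting \emph{natural map} $S_G\to G/G^{00}$ is a homomorphism, and it is surjective on each ideal group. We call $G$ \emph{definably amenable} if its definable subsets carry a left-invariant finitely additive probability measure.

\begin{fact}[{\cite[Section 5]{CS}}]\label{fact-CS}
If $B$ is an $M$-definable definably amenable group, then the natural map restricts to an isomorphism from each ideal group of $S_B$ onto $B/B^{00}$.
\end{fact}

\subsection{Definable manifolds and definable compactness}

The group $G$ has a canonical group topology, given by finitely many $M$-definable charts with open domains in $\M^d$, where $d=\dim G$ \cite{Pil1,Pil2}. Definable subgroups are closed, and their canonical topology is the induced one (see \cite{Pil1} and \cite[Fact 2.12]{JY2}). Coset spaces carry the quotient topology. A space is \emph{definably compact} if every definable downward directed family of nonempty closed sets has a common point.

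\begin{fact}[see \cite{PS,JY1,AGJ}]\label{fact-limit}
Let $K\sq\M^m$ be definable, closed and bounded. Every continuous definable map $K\to\M^n$ is bounded. Every global definable type $q$ on $K$ has a limit, that is, a unique point of $K$ all of whose definable neighborhoods belong to $q$.
\end{fact}

We use the following case of the $(p,q)$-theorem of Alon, Kleitman and Matou\v{s}ek.

\begin{fact}[{\cite{Mat}, \cite[Chapter 6]{Sim}}]\label{fact-pq}
For every $d$ there are $k$ and $l$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set, of VC-dimension at most $d$. If any $k$ or fewer members of $\mathcal F$ have a common point, then some set of at most $l$ points meets every member of $\mathcal F$.
\end{fact}

The next lemma replaces compactness in nonstandard models. It is known, as a statement about transversals of closed sets (\cite[Section 2]{PP}, \cite[Theorem 1.14]{AGJ}), but in our setting it has a quick proof.

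\begin{lemma}\label{lemma-cover}
Let $K\sq\M^m$ be definable, closed and bounded, and let $(U_t)_t$ be a definable family of relatively open subsets of $K$. If every finite subset of $K$ lies in some $U_t$, then finitely many $U_t$ cover $K$.
\end{lemma}

\begin{proof}
Fix the formulas defining $K$ and the family, and let their parameters vary. By NIP, the families $\{\{t: x\in U_t\}:x\in K\}$ have VC-dimension bounded by some $d$. Take $k,l$ from Fact \ref{fact-pq}. It suffices to prove the following for all values of the parameters: if $K$ is closed and bounded, the $U_t$ are relatively open, and any $k$ points of $K$ lie in one $U_t$, then at most $l$ of the $U_t$ cover $K$.

This is a first-order sentence, so we may check it in $M_0$. There $K^k$ is compact, so it is covered by the sets $(U_t)^k$ with $t$ in a finite set $F$. Now apply Fact \ref{fact-pq} to the sets $\{t\in F:x\in U_t\}$ for $x\in K$.
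\end{proof}

\subsection{Dfg components and definably amenable components}

A definable group $H$ has \emph{dfg} if there is a global type $\hh$ on $H$ whose left translates are all definable over one small model. Such a \emph{dfg type} is left invariant under $H^0$, the intersection of the definable subgroups of finite index \cite[Lemma 1.15]{PY}.

\begin{dfn}[\cite{PYZ}]\label{def-components}
A \emph{dfg component} of $G$ is a definable dfg subgroup of the largest possible dimension. A \emph{definably amenable component} is a subgroup that is maximal among the definably amenable definable subgroups containing a dfg component.
\end{dfn}

\begin{fact}[{\cite[Theorems C and D, and Section 5]{PYZ}}]\label{fact-padic}
Let $M_0=\Qp$. The definably amenable components of $G$ are exactly the groups $N_G(H^0)$, where $H$ is a dfg component. For each such $H$, the space $G/H$ is definably compact. Having dfg is a definable condition in definable families of groups.
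\end{fact}

\begin{fact}\label{fact-omin}
Let $M_0$ be $o$-minimal.
\begin{enumerate}
\item[(i)] A definable group $H$ is torsion-free if and only if $H=H^0$ and $H$ has dfg.
\item[(ii)] A definable group $X$ is definably amenable if and only if it has a definable torsion-free normal subgroup $W$ with $X/W$ definably compact. In that case $W$ contains all definable torsion-free subgroups of $X$.
\item[(iii)] The maximal definable torsion-free subgroups $H$ of $G$ are conjugate, one of them is $M$-definable, and $G/H$ is definably compact.
\end{enumerate}
\end{fact}

For (i) and (ii) see \cite[Propositions 2.6, 4.6 and 4.7]{CP} and the summary in \cite[Section 1]{PYZ}. For (iii) see \cite[Fact 3.25 and Theorem 3.26]{PS}. In both settings, the coset space of a dfg subgroup is in definable bijection with a definable set. This is \cite[Theorem 1.12]{AGJ} in the $p$-adic case and elimination of imaginaries in the $o$-minimal case.

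\section{Main results}

\subsection{The definably amenable component}

\begin{lemma}\label{lemma-structure}
For each definably amenable component $B$ of $G$ there is a definable dfg subgroup $H\leq B$ such that:
\begin{enumerate}
\item[(i)] $B=\{g\in G:\dim(H\cap gHg^{-1})=\dim H\}$;
\item[(ii)] $G=c(K)H$ for some closed bounded definable $K\sq\M^m$ and some continuous definable map $c:K\to G$.
\end{enumerate}
Moreover, there is such a pair $(B,H)$ definable over $M$.
\end{lemma}

\begin{proof}
We first check that $B=N_G(H^0)$ for a dfg group $H$ with $G/H$ definably compact, and that some such pair is $M$-definable. In the $p$-adic case this is Fact \ref{fact-padic}: its last sentence provides an $M$-definable dfg component $H$, and then $N_G(H^0)$ is definable and $M$-invariant.

In the $o$-minimal case we use Fact \ref{fact-omin}. By its parts (i) and (iii), the identity components of the dfg components are exactly the maximal definable torsion-free subgroups $H$. By part (ii), every definably amenable subgroup containing $H$ normalizes $H$. The group $N_G(H)$ is itself definably amenable, since $N_G(H)/H$ is closed in $G/H$. So the definably amenable components are exactly the groups $N_G(H)$, and one of them is $M$-definable.

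(i) Put $H'=gHg^{-1}$. Then $g$ normalizes $H^0$ if and only if $H\cap H'$ has finite index in both $H$ and $H'$. The two coset spaces are definable subsets of $G/H'$ and $G/H$, of dimension $\dim H-\dim(H\cap H')$. They are finite exactly when this number is $0$.

(ii) Let $c_i:V_i\to G$ be the finitely many charts. For $t\neq0$ put
\[
K_{i,t}=\{x\in\M^d:\|x\|\leq|t|\text{ and }\|x-y\|\geq|t|^{-1}\text{ for all }y\notin V_i\}.
\]
These are closed bounded subsets of $V_i$. They increase with $|t|$, and their interiors cover $V_i$. Since $G/H$ is definably compact, the images of the interiors cover $G/H$ for a single $t$. Let $K$ be the disjoint union of the corresponding $K_{i,t}$.
\end{proof}

\begin{notations}\label{notations}
Fix an $M$-definable definably amenable component $B$. Fix $H,K,c$ as in Lemma \ref{lemma-structure} and a dfg type $\hh$ of $H$; these need not be defined over $M$. Let $\NN$ be the set of $M$-definable open neighborhoods of $1$ in $G$, and put
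\[
\mu=\bigcap_{O\in\NN}O,\qquad \Sigma=\{q\in S_G: OB\in q\text{ for all }O\in\NN\}.
\]
Then $\mu$ is a subgroup of $G$ normalized by $G(M)$, and $S_B\sq\Sigma$. By saturation, $q\in\Sigma$ if and only if the realizations of $q\res M$ lie in $\mu B$.
\end{notations}

\subsection{Contracting the compact quotient space}

\begin{lemma}\label{lemma-limit}
Let $a\in G$ and let $O$ be a definable open neighborhood of $1$. Then $\{h\in H:ha\in OB\}\in\hh$.
\end{lemma}

\begin{proof}
The right translate $\hh a$ is definable and left $H^0$-invariant. Choose a definable map $\sigma:G\to K$ with $x\in c(\sigma(x))H$ for all $x$. Let $z\in K$ be the limit of $\sigma(\hh a)$, and put $g=c(z)$. Then $WH\in\hh a$ for every definable neighborhood $W$ of $g$.

Let $h\in H^0$. Then also $hWH\in\hh a$, so $hWH$ meets $WH$, that is, $W^{-1}hW$ meets $H$. Since $W$ is arbitrary and $H$ is closed, $g^{-1}hg\in H$. Thus $H\cap gHg^{-1}$ contains $H^0$, and so has finite index in $H$. By Lemma \ref{lemma-structure}(i), $g\in B$. Taking $W=Og$ gives $OB\in\hh a$.
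\end{proof}

\begin{pro}\label{pro-contract}
There is $s\in S_G$ such that $s*S_G\sq\Sigma$.
\end{pro}

\begin{proof}
Fix $O\in\NN$ and $n\geq1$. For $g\in G$ consider the relatively open set
\[
U_g=\{(z_1,\dots,z_n)\in K^n: g\,c(z_i)\in OB\text{ for all }i\}.
\]
By Lemma \ref{lemma-limit}, every finite subset of $K^n$ lies in some $U_g$, because finitely many members of $\hh$ have a common point. By Lemma \ref{lemma-cover}, finitely many sets $U_{g_1},\dots,U_{g_l}$ cover $K^n$. Since $G=c(K)H$ and $H\leq B$, we have
\[
\forall a_1,\dots,a_n\in G\quad\bigvee_{j\leq l}\ \bigwedge_{i\leq n}\ g_ja_i\in OB.
\]
This condition on $(g_1,\dots,g_l)$ is definable over $M$, so we may take the $g_j$ in $G(M)$.

It follows that $\{OBa^{-1}:O\in\NN,\ a\in G\}$ is finitely satisfiable in $M$. Extend it to $s\in S_G$. By \eqref{eq-product}, $OB\in s*q$ for all $q\in S_G$ and $O\in\NN$.
\end{proof}

\subsection{The group of infinitesimals}

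The following lemma is a weak form of compact domination for the unit cube (compare \cite{HPP,OP}). We prove it directly.

\begin{lemma}\label{lemma-box}
Let $D_1,\dots,D_n\sq G$ be definable over $\M$. Then some nonempty $M$-definable open set $W\sq G$ is, for each $i$, contained in $D_i$ or disjoint from $D_i$.
\end{lemma}

\begin{proof}
Let $I$ be $[0,1]$ or the valuation ring of $\M$. A \emph{standard ball} is, respectively, a nonempty open subinterval of $I$ with rational endpoints, or a set $a+p^kI$ with $a\in\mathbb Z$ and $k\in\mathbb N$. After an affine change of coordinates over $M$, the domain of some chart contains $I^d$. So it suffices to show that every definable coloring of $I^d$ with finitely many colors is constant on a product of standard balls.

Let $d=1$. The $o$-minimal case is clear. In the $p$-adic case, by Macintyre's quantifier elimination, the color of $x$ is determined by finitely many conditions ``$f(x)$ is an $m$-th power'', with $f\in\M[x]$ nonzero. Divide each $f$ by a coefficient of largest absolute value to obtain $\tilde f\in I[x]$. Its image under $I\to\varprojlim I/p^kI=\mathbb Z_p$ is a nonzero polynomial. Choose $a\in\mathbb Z$ that is a root of none of these images. Then each $\tilde f(a)$ has valuation in $\mathbb N$. For large $k$, Hensel's lemma shows that $f(x)/f(a)=\tilde f(x)/\tilde f(a)$ is a nonzero $m$-th power for all $x\in a+p^kI$. The color is constant on this ball.

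Let $d>1$. For each $x\in I^{d-1}$, the color is constant on $\{x\}\times J$ for some standard ball $J$. By saturation, finitely many balls $J_1,\dots,J_l$ suffice for all $x$. Color $x$ by the least suitable index $j$ together with the color of $\{x\}\times J_j$, and apply induction.
\end{proof}

\begin{pro}\label{pro-absorb}
Let $u\in S_G$ be almost periodic, let $D\sq G$ be definable, and let $\epsilon\in\mu$. Then $D\in u$ if and only if $D\epsilon^{-1}\in u$.
\end{pro}

\begin{proof}
We first show that every $X\in u$ with $X\sq G$ contains a nonempty $M$-definable open set. Let $L$ be the minimal left ideal containing $u$. By minimality and compactness, there are $g_1,\dots,g_n\in G(M)$ such that every type in $L$ contains some $g_iX$. Let $X$ be definable over $N\supseteq M$ and let $a\models u\res N$. For $g\in G(M)$ we have $gu\in L$, so $ga\in\bigcup_ig_iX$. Thus
\[
G(M)\sq\bigcup_i g_iXa^{-1}.
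\]
Apply Lemma \ref{lemma-box} to the sets $g_iXa^{-1}$. The resulting $W$ has a point in $M$, so $g_i^{-1}Wa\sq X$ for some $i$. This is a condition on $a$ definable over $N$. By finite satisfiability, $g_i^{-1}Wa_0\sq X$ for some $a_0\in G(M)$, as required.

In particular, $X$ contains $g\mu$ for some $g\in G(M)$. The set $D\mathbin{\triangle}D\epsilon^{-1}$ is the union of $D\setminus D\epsilon^{-1}$ and $D\epsilon^{-1}\setminus D$, and neither of these can contain both $g$ and $g\epsilon$. Hence it does not belong to $u$.
\end{proof}

\begin{cor}\label{cor-mu}
$\mu\leq G^{00}$ and $\mu\cap B\leq B^{00}$.
\end{cor}

\begin{proof}
Let $\epsilon\in\mu$, let $u$ be almost periodic, and let $a\models u\res M\epsilon$. By Proposition \ref{pro-absorb}, $a$ and $a\epsilon$ have the same type over $M$, so $\epsilon\in G^{00}$. This argument applies to any $M$-definable group, and $\mu\cap B$ is the group of infinitesimals of $B$ over $M$.
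\end{proof}

\begin{cor}\label{cor-absorb}
If $u\in S_G$ is almost periodic, then $u*\Sigma=u*S_B$.
\end{cor}

\begin{proof}
Let $q\in\Sigma$. The partial type $q(x)\cup\{y\in B\}\cup\{xy^{-1}\in O:O\in\NN\}$ is finitely satisfiable in $M$. Extend it to a global type $w(x,y)$ finitely satisfiable in $M$, and let $q'\in S_B$ be its restriction to $y$. Let $D\sq G$ be definable over $N\supseteq M$ and let $(a,b)\models w\res N$. Then $a=\epsilon b$ with $\epsilon\in\mu$, and by Proposition \ref{pro-absorb},
\[
D\in u*q\iff Db^{-1}\epsilon^{-1}\in u\iff Db^{-1}\in u\iff D\in u*q'.\qedhere
\]
\end{proof}

\subsection{The Ellis group of $G$}

Since $\mu\cap B\leq B^{00}$, the rule $\epsilon b\mapsto bB^{00}$ is a well-defined map $\mu B\to B/B^{00}$. It is invariant under automorphisms of $\M$ over $M$, as they preserve $\mu$ and each coset of $B^{00}$ in $B$. So it induces a map
\[
\rho:\Sigma\to B/B^{00},\qquad \rho(q)=bB^{00}\quad\text{for }\epsilon b\models q\res M.
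\]
On $S_B$ this is the natural map of $B$.

\begin{lemma}\label{lemma-hom}
$\Sigma$ is a subsemigroup of $S_G$, and $\rho$ is a homomorphism.
\end{lemma}

\begin{proof}
Let $q,q'\in\Sigma$. Take $a'=\epsilon'b'\models q'\res M$ and then $a=\epsilon b\models q\res M\epsilon'b'$, with $\epsilon,\epsilon'\in\mu$ and $b,b'\in B$. Then $aa'\models(q*q')\res M$. We have $g\epsilon'g^{-1}\in\mu$ for every $g\in G(M)$, so $a\epsilon'a^{-1}\in\mu$ by finite satisfiability. Therefore
\[
aa'=(a\epsilon'a^{-1})\,\epsilon\, bb'\in\mu\, bb'.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-A}
There is an ideal group $E$ of $S_G$ such that $E\sq\Sigma$ and $\rho:E\to B/B^{00}$ is an isomorphism. Hence the Ellis groups of $G$ and $B$ over $M$ are isomorphic to $B/B^{00}$, and they do not depend on the model.
\end{theorem}

\begin{proof}
Let $e$ be an almost periodic idempotent of $S_B$, and let $s$ be as in Proposition \ref{pro-contract}. Choose a minimal left ideal $L\sq S_G*e$ of $S_G$ and an element $r\in L$. Then
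\[
E=(e*s*r)*L
\]
is an ideal group of $S_G$. Let $u$ be its identity. We have $E\sq e*\Sigma\sq\Sigma$, so $\rho$ restricts to a group homomorphism on $E$. Note that $e*q=q=q*e$ for every $q\in E$.

\emph{Surjectivity.} For $q\in S_B$ we have $u*q*u\in u*L=E$ and $\rho(u*q*u)=\rho(q)$. Hence $\rho(E)\supseteq\rho(S_B)=B/B^{00}$.

\emph{Injectivity.} Let $q\in E$ with $\rho(q)=1$. By Corollary \ref{cor-absorb}, $q=u*q=u*q'$ for some $q'\in S_B$. Since $q=q*e$ and $u=u*e$, we get
\[
q=u*k,\qquad\text{where }k=e*q'*e.
\]
Now $k$ lies in the ideal group $e*S_B*e$ of $S_B$, and $\rho(k)=\rho(q)=1$. By Fact \ref{fact-CS}, $k=e$. So $q=u*e=u$.

The Ellis group of $B$ is $B/B^{00}$ by Fact \ref{fact-CS}. Finally, the same $B$ serves for every model containing $M$, and any two small models lie in a third. This gives independence of the model.
\end{proof}

\begin{rmk}
In the $o$-minimal case, the standard model was used only to prove Lemma \ref{lemma-cover}. If that lemma is quoted from \cite{PP} instead, the proof applies to every $o$-minimal expansion of a real closed field.
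\end{rmk}

\subsection{Newelski's conjecture}

The following criterion appears in \cite{YZ} for groups definable over $\Qp$.

\begin{cor}\label{cor-criterion}
Newelski's conjecture holds for $G$ over $M$ if and only if $B\cap G^{00}=B^{00}$.
\end{cor}

\begin{proof}
The standard isomorphisms between ideal groups are given by multiplication by idempotents, so they commute with the natural map. It is therefore enough to consider $E$. As $\mu\leq G^{00}$, the natural map $E\to G/G^{00}$ is the isomorphism $\rho$ followed by $B/B^{00}\to G/G^{00}$. It is surjective, and its kernel is isomorphic to $(B\cap G^{00})/B^{00}$.
\end{proof}

From now on $M_0=\Qp$. Let $\val:\M^\times\to\Gamma$ be the valuation, and put $\Delta=\bigcap_{n\geq1}n\Gamma$. A definable subset of $\Gamma$ is a finite union of intersections of intervals with congruence classes. If it is infinite, it contains two elements differing by a nonzero integer, so it does not lie in a single coset of $\Delta$.

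We also use the adjoint representation of $G$, which is continuous and $M$-definable. For definable subgroups $X,Y\leq G$ we have $\dim\Lie(X)=\dim X$ and
\[
\Lie(X\cap Y)=\Lie(X)\cap\Lie(Y),\qquad \Lie(gXg^{-1})=\Ad(g)\Lie(X).
\]
Over $\Qp$ these are standard properties of Lie subgroups \cite[Chapter III]{Bou}. They are first-order in definable families, so they hold in $\M$.

\begin{theorem}\label{thm-B}
Let $G$ be definable over a $p$-adically closed field $M$. Then Newelski's conjecture holds for $G$ over $M$ if and only if $G$ is definably amenable.
\end{theorem}

\begin{proof}
One direction is Fact \ref{fact-CS}. For the other, by Corollary \ref{cor-criterion}, it suffices to assume $B\cap G^{00}=B^{00}$ and prove $G=B$. Neither statement involves $M$, so we may enlarge $M$ until $H$ and $\hh$ are definable over it.

Let $v$ be an $M$-rational vector spanning the line $\bigwedge^{\dim H}\Lie(H)$ in $\bigwedge^{\dim H}\Lie(G)$, and let $V$ be the span of $Gv$. By Lemma \ref{lemma-structure}(i), $B$ is the stabilizer of $\Lie(H)$, hence of the line $\M v$. Write $bv=\chi(b)v$ for $b\in B$. Since each $n\Gamma$ has finite index in $\Gamma$, we have $\val\chi(B^{00})\sq\Delta$.

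Fix an $M$-rational basis of $V$ beginning with $v$. For $h\in H$, let $\lambda(h)$ be the first entry of largest absolute value in the matrix of $h$ on $V$. By Fact \ref{fact-limit}, the matrices $\lambda(h)^{-1}h$ have a limit $A$ along $\hh$. It has norm $1$, and it is $M$-rational because $\hh$ is $M$-definable. Let $f(g)$ be the first coordinate of $Agv$. The function $f$ is continuous and $M$-definable, and $f(gb)=\chi(b)f(g)$ for $b\in B$.

\medskip
\noindent\textit{Step 1: $Agv=f(g)v$ for all $g\in G$. Moreover, if $gG^{00}=g'G^{00}$ and $f(g)f(g')\neq0$, then $\val f(g)-\val f(g')\in\Delta$.}

Let $N\supseteq M$ contain $g$ and $g'$, and let $h\models\hh\res N$. Write $x\approx y$ if $\|x-y\|<|t|$ for all $t\in N^\times$. By Lemma \ref{lemma-limit} and saturation, $hg=\epsilon b$ with $b\in B$ and $\epsilon$ infinitesimal over $N$. Then
\[
Agv\approx\lambda(h)^{-1}hgv=\lambda(h)^{-1}\chi(b)\,\epsilon v\qquad\text{and}\qquad\epsilon v\approx v.
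\]
Comparing first coordinates gives $\lambda(h)^{-1}\chi(b)\approx f(g)$. Hence $Agv\approx f(g)v$, and equality holds because both sides are $N$-rational. If $f(g)\neq0$, we also get $\val f(g)=\val\chi(b)-\val\lambda(h)$.

Write $hg'=\epsilon'b'$ in the same way. We have $\epsilon,\epsilon'\in G^{00}$. So $gG^{00}=g'G^{00}$ implies $b^{-1}b'\in B\cap G^{00}=B^{00}$, and then $\val\chi(b)-\val\chi(b')\in\Delta$.

\medskip
\noindent\textit{Step 2: $f$ does not vanish identically on any nonempty open set.}

Choose a definable open neighborhood $O_0$ of $1$ for which the span $V_0$ of $O_0v$ has least dimension. Then $Ov$ spans $V_0$ for every definable open neighborhood $O\sq O_0$ of $1$. The group $B$ preserves $\M v$ and permutes the neighborhoods of $1$ by conjugation, so it stabilizes $V_0$. If $OO\sq O_0$, then $O$ stabilizes $V_0$ as well. By Lemma \ref{lemma-limit}, $G=HOB$, so $V_0=V$. Thus $Wv$ spans $V$ for every nonempty open $W\sq G$. As $A\neq0$, the claim follows from Step 1.

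\medskip
\noindent\textit{Step 3: $f$ has no zeros.}

Suppose $f(g_0)=0$. By saturation there is a definable open neighborhood $O\sq\mu$ of $1$. The definable set $\{\val f(g):g\in g_0O,\ f(g)\neq0\}$ is unbounded above, by continuity and Step 2. By Step 1 it lies in one coset of $\Delta$, which is impossible.

\medskip
\noindent\textit{Step 4: $G=B$.}

The map $g\mapsto gv/f(g)$ is continuous and constant on left cosets of $H$. Since $G=c(K)H$, it is bounded, and since it is $M$-definable, it has a bound in $M$. Let $g_1\in G(M)$, let $h\models\hh\res M$, and put $g=h^{-1}g_1$. With $\approx$ now taken over $M$, boundedness gives
\[
\frac{g_1v}{\lambda(h)f(g)}=\lambda(h)^{-1}h\,\frac{gv}{f(g)}\approx A\,\frac{gv}{f(g)}=v.
\]
So the line $\M g_1v$, which is closed and $M$-definable, meets every $M$-definable neighborhood of $v$. It therefore contains $v$, and $g_1\in B$. Thus $G(M)=B(M)$, and $G=B$.
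\end{proof}

\begin{rmk}
The argument depends on the fact that $\Gamma$ is a $\mathbb Z$-group. There is no $o$-minimal analogue of Theorem \ref{thm-B}: as observed in \cite{YZ}, $\mathrm{PSL}(2,\R)$ satisfies Newelski's conjecture.
\end{rmk}

\begin{thebibliography}{99}
\small

\bibitem{AGJ} P. And\'ujar Guerrero and W. Johnson, \emph{Around definable types in $p$-adically closed fields}, Ann. Pure Appl. Logic 175 (2024); arXiv:2208.05815.

\bibitem{BY} J. Bao and N. Yao, \emph{Definably topological dynamics of $p$-adic algebraic groups}, Ann. Pure Appl. Logic 173 (2022); arXiv:2107.04963.

\bibitem{Bou} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem{CS} A. Chernikov and P. Simon, \emph{Definably amenable NIP groups}, J. Amer. Math. Soc. 31 (2018), 609--641.

\bibitem{CP} A. Conversano and A. Pillay, \emph{Connected components of definable groups and $o$-minimality I}, Adv. Math. 231 (2012); arXiv:1101.5705.

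\bibitem{GPP} J. Gismatullin, D. Penazzi and A. Pillay, \emph{Some model theory of $\mathrm{SL}(2,\R)$}, Fund. Math. 229 (2015).

\bibitem{Gla} S. Glasner, \emph{Proximal Flows}, Lecture Notes in Math. 517, Springer, 1976.

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, \emph{Groups, measures, and the NIP}, J. Amer. Math. Soc. 21 (2008).

\bibitem{Jag1} G. Jagiella, \emph{Definable topological dynamics and real Lie groups}, Math. Log. Q. 61 (2015).

\bibitem{Jag2} G. Jagiella, \emph{The Ellis group conjecture and variants of definable amenability}, J. Symb. Log. 83 (2018); arXiv:1710.11081.

\bibitem{JY1} W. Johnson and N. Yao, \emph{On non-compact $p$-adic definable groups}, J. Symb. Log. 87 (2022); arXiv:2103.12427.

\bibitem{JY2} W. Johnson and N. Yao, \emph{One-dimensional subgroups and connected components in non-abelian $p$-adic definable groups}, J. Symb. Log.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Bounded VC-dimension implies a fractional Helly theorem}, Discrete Comput. Geom. 31 (2004).

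\bibitem{New} L. Newelski, \emph{Topological dynamics of definable group actions}, J. Symb. Log. 74 (2009).

\bibitem{OP} A. Onshuus and A. Pillay, \emph{Definable groups and compact $p$-adic Lie groups}, J. Lond. Math. Soc. 78 (2008).

\bibitem{PPY} D. Penazzi, A. Pillay and N. Yao, \emph{Some model theory and topological dynamics of $p$-adic algebraic groups}, Fund. Math. 247 (2019).

\bibitem{PP} Y. Peterzil and A. Pillay, \emph{Generic sets in definably compact groups}, Fund. Math. 193 (2007).

\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{Topological groups, $\mu$-types and their stabilizers}, J. Eur. Math. Soc. 19 (2017); arXiv:1409.5355.

\bibitem{Pil1} A. Pillay, \emph{On groups and fields definable in $o$-minimal structures}, J. Pure Appl. Algebra 53 (1988).

\bibitem{Pil2} A. Pillay, \emph{On fields definable in $\Qp$}, Arch. Math. Logic 29 (1989).

\bibitem{PY} A. Pillay and N. Yao, \emph{On minimal flows, definably amenable groups, and $o$-minimality}, Adv. Math. 290 (2016); arXiv:1504.00875.

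\bibitem{PYZ} A. Pillay, N. Yao and Z. Zhang, \emph{On groups definable in $p$-adically closed fields}, arXiv:2601.20565 (2026).

\bibitem{Sim} P. Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{YL} N. Yao and D. Long, \emph{Topological dynamics for groups definable in real closed field}, Ann. Pure Appl. Logic 166 (2015).

\bibitem{YZ} N. Yao and Z. Zhang, \emph{Newelski's conjecture for $o$-minimal and $p$-adic groups}, arXiv:2602.01810 (2026).

\bibitem{Zha} Z. Zhang, \emph{Minimal proximal definable flows over the $p$-adics}, arXiv:2609.03873 (2026).

\end{thebibliography}

\end{document}
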